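\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\sig}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Ei}{\mathcal E}
\newcommand{\conn}{\leftrightarrow}

\begin{document}

\title[Kempe chains and entropy-driven order]{Kempe chains and entropy-driven order in the three-state Potts antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Koteck\'y, Sokal and Swart: the three-state Potts antiferromagnet has three magnetized Gibbs measures, at low and at zero temperature, on every plane quadrangulation in which one sublattice is a one-ended, 3-connected, quasi-transitive triangulation. The proof rests on an elementary inequality, which says that no coloring of a subset of one sublattice is more likely than a constant coloring. This yields a Peierls bound that holds at all temperatures and involves only simple circuits. The resulting temperature threshold is explicit and depends only on the maximal degree.
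\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and main result}

\subsection{Introduction}

The three-state Potts antiferromagnet gives each vertex of a graph one of three colors and penalizes the edges whose endpoints agree. On a bipartite graph it can order for reasons of entropy alone. At zero temperature, a vertex has two colors available if its neighbors all agree, and at most one otherwise. The vertices of one sublattice therefore reward agreement on the other. Koteck\'y, Salas and Sokal \cite{KSS08} discovered that this effect produces long-range order on the diced lattice, and outlined a proof. Koteck\'y, Sokal and Swart \cite{KSS14} then gave a complete proof for a large class of Euclidean and hyperbolic quadrangulations. Our purpose is to give a simpler proof of their main theorem.

On these lattices the domain walls at zero temperature are simple circuits. A wall of length $n$ has weight of order $2^{-n}$, while the number of such walls around a point grows at a rate strictly less than $2$. At positive temperature, however, the walls branch. Much of the work in \cite{KSS14} goes into counting branched walls, and into modifying configurations without creating new branch points.

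We record only the interface between color~1 and the other two colors, which never branches. The price is that the inner side of this interface may carry both 2's and 3's, so that no permutation of the colors erases it. To deal with this, we delete the vertices that lie on the interface and use Kempe chains to compare the remaining pattern with the constant pattern. The deleted vertices then contribute the trace of a power of a $2\times2$ matrix. The same comparison also gives, in a few lines each, the two auxiliary estimates that the theorem requires.

\subsection{Statement of the result}

Let $G=(V,E)$ be a quadrangulation of the plane with bipartition $V=V_0\cup V_1$. The diagonals of its faces form a dual pair of plane graphs $G_0$ and $G_1$, with vertex sets $V_0$ and $V_1$, called the \emph{sublattices}. As in \cite[Section~1.2]{KSS14}, embeddings have no accumulation points, so a bounded set meets only finitely many edges. When $G_0$ is a triangulation, each $w\in V_1$ has exactly three neighbors in $G$, namely the corners of the triangle containing it. A graph is \emph{quasi-transitive} if its automorphism group has finitely many vertex orbits.

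For a finite set $\La\subset V$ and $\tau\in\{1,2,3\}^V$, the measure $\mu^\tau_{\La,\beta}$ lives on the colorings $\sig$ that equal $\tau$ outside $\La$. It gives $\sig$ a probability proportional to $e^{-\beta m}$, where $m$ is the number of monochromatic edges that meet $\La$. For $\beta=\infty$ we take the limit $\beta\to\infty$. An \emph{infinite-volume Gibbs measure} is a probability measure on $\{1,2,3\}^V$ having the $\mu^\tau_{\La,\beta}$ as its conditional distributions.

The following is \cite[Theorem~1.1]{KSS14}, with explicit values for two of the constants.

\begin{theorem}{\bf(Three magnetized Gibbs measures)}\label{T:main}
Suppose that the sublattice $G_0$ of the plane quadrangulation $G$ is a locally finite, 3-connected, quasi-transitive triangulation with one end. Let $D$ be the maximal degree of $G_0$, and put $\beta_0:=\log(5D\,2^D)$. Then there is an $\epsilon>0$ such that, for all $\beta\in[\beta_0,\infty]$ and $k\in\{1,2,3\}$, some infinite-volume Gibbs measure $\mu_{k,\beta}$ satisfies
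\begin{itemize}
\item[(a)] $\mu_{k,\beta}(\sig_v=k)\ge\frac13+\epsilon$ for every $v\in V_0$;
\item[(b)] $\mu_{k,\beta}(\sig_w=k)\le\frac13-\epsilon$ for every $w\in V_1$;
\item[(c)] $\mu_{k,\beta}(\sig_u=\sig_w)\le 14\,e^{-\beta}$ for every $\{u,w\}\in E$.
\end{itemize}
Moreover, for each such $\beta$ there are at least three extremal Gibbs measures.
\end{theorem}

\subsection{Discussion}

The only complete proof of Theorem~\ref{T:main} known to us is that of \cite{KSS14}, and we keep three of its ideas. The first, credited there to \cite[Section~6a]{Dur88}, is to apply the Peierls argument to a large set instead of a single site, so that the Peierls sum need only be finite. The second is to pass from this set to single sites by a cluster representation and a finite-energy argument; our Section~\ref{S:magnet} is a condensed form of \cite[Section~5]{KSS14}. The third is to count circuits by anchoring them on a two-sided geodesic (compare also \cite{BB99}) and using that their growth rate is less than $2$.

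The Kempe-chain method is also well established. We use the Edwards--Sokal expansion \cite{ES88} and the cluster move of Wang, Swendsen and Koteck\'y \cite{WSK89}. Two-point versions of the inequality in Lemma~\ref{L:kempe} appear in \cite[Appendix~A]{FS99} and \cite{CL17}. At zero temperature, Kempe chains are used in \cite[Lemma~5.1]{GKRS15} to show that constant boundary conditions have maximal entropy; see also \cite[Section~2.2]{PS20}.

Our contribution is to use such an inequality as the Peierls estimate itself. This removes the contour model of \cite{KSS14} and the separate treatment of zero and positive temperature. It also removes all of \cite[Section~4]{KSS14}: the enumeration of branched contours, the large-$\beta$ analysis of their sum, and the contour surgery showing that monochromatic sets have uniformly positive probability. From the theory of infinite graphs we need only the two short lemmas in our Appendix. No result of \cite{KSS14} is used in the proof of Theorem~\ref{T:main}.

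\subsection{Plan of this paper}

Section~\ref{S:structure} states three lemmas and derives the theorem from them. They are proved in Sections~\ref{S:kempe}, \ref{S:peierls} and~\ref{S:magnet}, respectively.

\section{Main structure of the proof}\label{S:structure}

\subsection{Finite-volume measures}

Throughout the paper we write
\[
t:=e^{-\beta}\in[0,1],\qquad a:=2+t^3,\qquad 0^0:=1 .
\]
Thus $a$ is the total weight of a vertex of $V_1$ whose three neighbors agree. We let $N(S)$ be the set of neighbors in $G$ of a set $S$, and $B_R(v)$ the ball of radius $R$ about $v$ in $G_0$. The notation $\sig_A=k$ means that every vertex of $A$ has color $k$.

Call a finite set $\La\subset V$ \emph{admissible} if its boundary $\pa\La:=N(\La)\setminus\La$ lies in $V_0$. For example, $U\cup N(U)$ is admissible for every finite $U\subset V_0$. For admissible $\La$ we abbreviate $\mu:=\mu^\tau_{\La,\beta}$ with $\tau\equiv1$. This measure is symmetric in the colors 2 and~3.

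\subsection{The basic lemmas}

In all three lemmas, $\La$ is an arbitrary admissible set. The first lemma is the main tool.

\begin{lemma}{\bf(Comparison with the constant pattern)}\label{L:compare}
Let $\beta\in[0,\infty]$, $S\subseteq V_1\cap\La$ and $N(S)\subseteq A\subseteq V_0\cap(\La\cup\pa\La)$. Let $\xi$ be any coloring of $A\cup S$, and let $m_S(\xi)$ be the number of edges incident to $S$ that are monochromatic under $\xi$. Then
\begin{equation}\label{compare}
\mu(\sig_{A\cup S}=\xi)\;\le\; a^{-|S|}\,t^{m_S(\xi)}\,\mu(\sig_A=1).
\end{equation}
\end{lemma}

We shall use this with $S$ empty, with $S$ a single vertex, and with $S$ a circuit of $G_1$. The last choice leads to the second lemma.

\begin{lemma}{\bf(Large balls follow the boundary)}\label{L:ball}
There is an integer $R\ge1$, depending only on $G_0$, such that
\[
\mu(\sig_\De=2)\;\le\;\tfrac12\,\mu(\sig_\De=1)
\]
whenever $\beta\in[\beta_0,\infty]$, $v\in V_0$ and $\De=B_R(v)\subseteq\La$.
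\end{lemma}

The third lemma transfers such a bias to single sites.

\begin{lemma}{\bf(From sets to sites)}\label{L:magnet}
Let $\beta\in[0,\infty]$, $W\subset V_1$ and $\De=N(W)$. Suppose that $W\cup\De$ is connected in $G$ and contained in $\La$. Then for $i\in\{0,1\}$ and $z\in V_i\cap(W\cup\De)$,
\begin{equation}\label{magnet}
(-1)^i\big[\mu(\sig_z=1)-\mu(\sig_z=2)\big]
\;\ge\;\Big(\frac{(1-t)^3}{a}\Big)^{|W|}\big[\mu(\sig_\De=1)-\mu(\sig_\De=2)\big].
\end{equation}
\end{lemma}

\subsection{Proof of the main theorem, given the basic lemmas}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\beta\ge\beta_0$. Since $D\ge3$, we have $t\le1/120$ and hence $(1-t)^3/a\ge1/3$. Fix $v\in V_0$ and put
\[
\De:=B_R(v),\qquad W:=N(B_{R-1}(v)).
\]
Every edge of $G_0$ is a side of a triangle, so $N(W)=\De$ and $W\cup\De$ is connected in $G$. Each of $W$ and $\De$ has at most $M:=D^{R+1}$ elements. Let $\La\supseteq W\cup\De$ be admissible.

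By Lemma~\ref{L:compare} with $S=\varnothing$, none of the $3^{|\De|}$ colorings of $\De$ is more likely than the constant~1. Hence $\mu(\sig_\De=1)\ge3^{-M}$. By Lemma~\ref{L:ball}, the right side of \eqref{magnet} is then at least $\frac12\,9^{-M}$. The symmetry between 2 and 3 gives
\[
\mu(\sig_z=1)-\tfrac13\;=\;\tfrac23\big[\mu(\sig_z=1)-\mu(\sig_z=2)\big].
\]
So $\mu$ satisfies (a) at $v$, and (b) at each neighbor of $v$ in $G$, with $k=1$ and $\epsilon:=\frac13\,9^{-M}$.

Next let $w\in V_1\cap\La$ and $u\in N(w)$, and apply Lemma~\ref{L:compare} with $S=\{w\}$ and $A=N(w)$. There are 27 colorings $\xi$ of $A\cup S$ with $\xi_u=\xi_w$, and each has probability at most $t/a\le t/2$. So $\mu$ satisfies (c) at $\{u,w\}$.

Now let $\La$ increase to $V$ through admissible sets, and let $\mu_{1,\beta}$ be a subsequential weak limit of the measures $\mu$. It is a Gibbs measure, also when $\beta=\infty$, because the prescribed conditional distribution in any finite set depends on only finitely many spins. Since $v$ was arbitrary, it satisfies (a)--(c) everywhere. Permuting the colors gives $\mu_{2,\beta}$ and $\mu_{3,\beta}$.

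Finally, the Gibbs measures form a compact convex set. The continuous affine map $\nu\mapsto\nu(\sig_v=1)$ therefore attains its maximum, which exceeds $\frac13$, at an extreme point $\nu$. The three images of $\nu$ under cyclic permutations of the colors are extremal. If two of them coincided, then all three would, and $\sig_v$ would be uniform under $\nu$. So they are distinct.
\end{proof}

\section{Kempe chains}\label{S:kempe}

Let $H$ be any finite subgraph of $G$. Give a coloring $\sig$ of $H$ the weight $t^m$, where $m$ is its number of monochromatic edges, and write $Z_H(\cdot)$ for the total weight of an event. Expanding the product over the edges of
\[
t^{1\{\sig_u=\sig_w\}}\;=\;t+(1-t)\,1\{\sig_u\ne\sig_w\},
\]
we find that
\[
t^m\;=\;\sum_\eta\,(1-t)^{|\eta|}\,t^{|E(H)\setminus\eta|},
\]
where $\eta$ runs over the subsets of $E(H)$ containing no monochromatic edge. We take the summand as the weight of the pair $(\sig,\eta)$, and extend $Z_H$ to events involving $\eta$. The edges in $\eta$ are called \emph{open}.

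A \emph{chain} is a connected component of the graph formed by the vertices colored 1 or 2 and the open edges between them. We write $A\conn B$ if some chain meets both $A$ and $B$. Chains have two evident properties:
\begin{itemize}
\item[(K1)] The colors alternate along a chain. So its vertices in $V_0$ all have one of the colors 1 and 2, and its vertices in $V_1$ all have the other.
\item[(K2)] \emph{Switching} a chain, that is, exchanging 1 and 2 on it, creates no monochromatic open edge. It changes neither the weight of $(\sig,\eta)$ nor the collection of chains.
\end{itemize}

\begin{lemma}{\bf(Constant patterns are the most likely)}\label{L:kempe}
For disjoint sets $A_1,A_2,A_3\subseteq V_0\cap V(H)$,
\begin{equation}\label{switch}
Z_H(\sig_{A_1}=1,\ \sig_{A_2}=2,\ \sig_{A_3}=3)
=Z_H(\sig_{A_1\cup A_2}=1,\ \sig_{A_3}=3,\ A_1\not\conn A_2).
\end{equation}
Consequently, for every $A\subseteq V_0\cap V(H)$ and every coloring $\xi$ of $A$,
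\begin{equation}\label{constant}
Z_H(\sig_A=\xi)\;\le\;Z_H(\sig_A=1).
\end{equation}
\end{lemma}

\begin{proof}
By (K1), the event on the left of \eqref{switch} implies $A_1\not\conn A_2$. By (K2), switching all chains that meet $A_2$ is a weight-preserving involution. It exchanges the two events, which proves \eqref{switch}.

If we drop the condition $A_1\not\conn A_2$, we see that replacing all the 2's of a pattern by 1's cannot decrease its weight. By color symmetry the same holds for the 3's. Doing one after the other gives \eqref{constant}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:compare}]
Let $H$ be the graph formed by the edges of $G$ that meet $\La$. Its vertex set is $\La\cup\pa\La$, and
\begin{equation}\label{muZ}
\mu(\,\cdot\,)\;=\;Z_H(\,\cdot\,,\ \sig_{\pa\La}=1)\big/Z_H(\sig_{\pa\La}=1).
\end{equation}
This is valid at $t=0$ as well, since coloring $V_0$ with 1 and $V_1$ with 2 shows that the denominator is at least~1.

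We may assume that $\xi=1$ on $A\cap\pa\La$, since otherwise the left side of \eqref{compare} vanishes. We may then add $\pa\La$ to $A$, with $\xi=1$ there, without changing either side. All neighbors of $S$ lie in $A$, so
\begin{align*}
Z_H(\sig_{A\cup S}=\xi)&\;=\;t^{m_S(\xi)}\,Z_{H-S}(\sig_A=\xi_A),\\
Z_H(\sig_A=1)&\;=\;a^{|S|}\,Z_{H-S}(\sig_A=1).
\end{align*}
Now apply \eqref{constant} to the graph $H-S$.
\end{proof}

\section{The Peierls argument}\label{S:peierls}

\subsection{The probability of a contour}

A \emph{contour} is a simple circuit $\ga$ in $G_1$, and $|\ga|$ is its length. It \emph{surrounds} the finitely many vertices of $V_0$ that lie inside it. Each edge of $G_0$ crossed by $\ga$ has an inner and an outer endpoint. Let $\Ci_\ga$ be the event that all the outer endpoints have color~1 and none of the inner endpoints does. Put
\[
x:=\frac{1+4t+t^2}{2+t^3}.
\]

\begin{lemma}{\bf(Peierls bound at all temperatures)}\label{L:peierls}
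For every contour $\ga$ and every $\De\subseteq V_0\cap\La$,
\[
\mu(\Ci_\ga,\ \sig_\De=2)\;\le\;2x^{|\ga|}\,\mu(\sig_{\De\cup N(\ga)}=1).
\]
\end{lemma}

\begin{proof}
We may assume that $\mu(\Ci_\ga)>0$. Then each vertex of $\ga$ has a neighbor that can take a color other than~1, and this neighbor lies in $\La$. Since $\pa\La\subset V_0$, the vertex set $S$ of $\ga$ lies in $\La$. We apply Lemma~\ref{L:compare} with $A=\De\cup N(S)$.

Let $e_1,\dots,e_n$ be the edges crossed by $\ga$, in cyclic order, and let $w_i$ be the vertex of $\ga$ between $e_i$ and $e_{i+1}$ (indices modulo $n$). The three neighbors of $w_i$ are the endpoints of $e_i$ and $e_{i+1}$. So on the event in question, the coloring of $A$ is determined by the colors $s_i\in\{2,3\}$ of the inner endpoints of the $e_i$, and the set of colors adjacent to $w_i$ is exactly $\{1,s_i,s_{i+1}\}$. When we sum \eqref{compare} over the color of $w_i$, the edges at $w_i$ therefore contribute
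\[
b:=1+t+t^2\quad\text{if }s_i=s_{i+1},\qquad\qquad c:=3t\quad\text{if }s_i\ne s_{i+1}.
\]
Summing over all $s\in\{2,3\}^n$, whether or not they can occur, we get the upper bound
\[
a^{-n}\operatorname{tr}\begin{pmatrix}b&c\\ c&b\end{pmatrix}^{\!n}\mu(\sig_A=1)
\;=\;\frac{(b+c)^n+(b-c)^n}{a^n}\,\mu(\sig_A=1)
\;\le\;2x^n\mu(\sig_A=1).\qedhere
\]
\end{proof}

\subsection{Bounds on the number of contours}

Put $\delta:=1/(D\,2^D)$. For $\beta\ge\beta_0$ we have $5t\le\delta$, so that $x\le(1+\delta)/2$.

\begin{lemma}{\bf(Tail of the Peierls sum)}\label{L:sum}
There is an integer $R\ge1$ such that, for all $v\in V_0$ and $\beta\in[\beta_0,\infty]$,
\[
\sum_{\ga\text{ surrounds }B_R(v)}x^{|\ga|}\;\le\;\tfrac14 .
\]
\end{lemma}

\begin{proof}
The graph $G_1$ is cubic, so a contour of length $n$ through a given directed edge is determined by $n-1$ left or right turns. No $D$ consecutive turns are all to the left: the faces of $G_1$ have at most $D$ sides, so an edge would be repeated. The turns contain $\lfloor(n-1)/D\rfloor\ge n/D-1$ disjoint blocks of length $D$. Hence the number of contours of length $n$ through a given edge is at most
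\begin{equation}\label{count}
2^{n-1}(1-2^{-D})^{n/D-1}\;\le\;2^n(1-2^{-D})^{n/D}\;\le\;2^n(1-\delta)^n .
\end{equation}

By Lemma~\ref{L:geodesic}, there is a two-sided geodesic $(v_i)_{i\in\mathbb Z}$ of $G_0$ with $v_0\in B_r(v)$, where $r$ does not depend on $v$. Let $R=r+\ell$ with $\ell\ge1$, and let $\ga$ be a contour of length $n$ surrounding $B_R(v)$. Let $i\le-\ell$ and $j\ge\ell$ be the smallest and largest indices of the vertices of the geodesic inside $\ga$. Then $v_i$ and $v_j$ are inner endpoints of edges crossed by $\ga$.

Consecutive crossed edges are sides of one triangle, so their inner endpoints are equal or adjacent in $G_0$. It follows that $j-i=d_{G_0}(v_i,v_j)<n$. Thus $n>2\ell$, and $\ga$ crosses one of the $n$ edges $\{v_j,v_{j+1}\}$ with $0\le j<n$. By \eqref{count}, the sum in the lemma is at most
\[
\sum_{n>2\ell}n\,2^n(1-\delta)^n\Big(\frac{1+\delta}2\Big)^n\;=\;\sum_{n>2\ell}n\,(1-\delta^2)^n ,
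\]
which is at most $\frac14$ when $\ell$ is large enough.
\end{proof}

\subsection{Long-range dependence}

\begin{proof}[Proof of Lemma~\ref{L:ball}]
Take $R$ from Lemma~\ref{L:sum}, and suppose that $\sig_\De=2$. Among the vertices of $V_0$ not colored~1, let $K$ be the $G_0$-component containing $\De$. It is finite, being contained in $\La$, and all its external neighbors in $G_0$ have color~1. By Lemma~\ref{L:outer}, the event $\Ci_\ga$ occurs for some $\ga$ surrounding $\De$. Lemmas~\ref{L:peierls} and~\ref{L:sum} now give
\[
\mu(\sig_\De=2)\;\le\;\sum_{\ga\text{ surrounds }\De}2x^{|\ga|}\,\mu(\sig_\De=1)\;\le\;\tfrac12\,\mu(\sig_\De=1).\qedhere
\]
\end{proof}

\noindent{\bf Remark.} With $\De=\varnothing$, Lemma~\ref{L:peierls} gives $\mu(\Ci_\ga)\le2x^{|\ga|}[1-\mu(\Ci_\ga)]$. Hence, for $v\in V_0$,
\[
\mu(\sig_v\ne1)\;\le\;\sum_{\ga\text{ surrounds }v}\frac{2x^{|\ga|}}{1+2x^{|\ga|}} .
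\]
At $x=\frac12$ this is the series that is estimated numerically for the diced lattice in \cite[Section~3.4]{KSS14}. The series converges for $x$ in a neighborhood of $\frac12$, and $x=\frac12+O(e^{-\beta})$. So the same numerical input also yields the bound $0.90301-Ce^{-\beta}$ of \cite[Theorem~1.2(a)]{KSS14}, again without branched contours.

\section{Positive magnetization}\label{S:magnet}

\begin{proof}[Proof of Lemma~\ref{L:magnet}]
Let $\rho$ be the law of $(\sig,\eta)$ defined by the right side of \eqref{muZ}. If $z$ lies in a chain that avoids $\pa\La$, we can switch this chain without violating the boundary condition. So these configurations contribute equally to $\{\sig_z=1\}$ and to $\{\sig_z=2\}$. If $z\conn\pa\La$, then by (K1) its color is 1 when $z\in V_0$ and 2 when $z\in V_1$. Therefore
\begin{equation}\label{site}
(-1)^i\big[\mu(\sig_z=1)-\mu(\sig_z=2)\big]\;=\;\rho(z\conn\pa\La).
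\end{equation}
On the other hand, \eqref{switch} with $A_1=\pa\La$, $A_2=\De$ and $A_3=\varnothing$ gives
\begin{equation}\label{set}
\mu(\sig_\De=1)-\mu(\sig_\De=2)\;=\;\rho(\Ei),\qquad
\Ei:=\{\sig_\De=1,\ \De\conn\pa\La\}.
\end{equation}

By the \emph{star} at $w\in W$ we mean the color of $w$ together with the states of its three edges. Since $N(W)=\De$, a shortest path from $\De$ to $\pa\La$ within a chain avoids $W$. So $\Ei$ is determined by the variables outside these stars. Condition on those variables, and suppose that $\Ei$ holds. The stars are then independent, and each has color 2 and three open edges with probability $(1-t)^3/a$. If this happens for every star, then the connected set $W\cup\De$ lies in a single chain, and this chain meets $\pa\La$. Hence
\[
\rho(z\conn\pa\La)\;\ge\;\Big(\frac{(1-t)^3}{a}\Big)^{|W|}\rho(\Ei).
\]
Together with \eqref{site} and \eqref{set}, this proves \eqref{magnet}.
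\end{proof}

\appendix
\section{Two facts about the triangulation}

Both facts are standard, and we include their proofs for completeness.

\begin{lemma}{\bf(Outer boundaries)}\label{L:outer}
Every nonempty finite $G_0$-connected set $K\subset V_0$ is surrounded by a contour $\ga$ such that each edge crossed by $\ga$ has its inner endpoint in $K$ and its outer endpoint outside $K$.
\end{lemma}

\begin{proof}
Let $F$ be the finite set of edges of $G_0$ with exactly one endpoint in $K$. Each triangle has zero or two sides in $F$, so the edges dual to $F$ form a disjoint union of contours. An infinite self-avoiding path of $G_0$ starting in $K$ uses an odd number of edges of $F$. It therefore crosses one of these contours, $\ga$, an odd number of times. Since the path eventually stays outside $\ga$, it starts inside. No edge within $K$ is crossed by $\ga$, so $\ga$ surrounds all of $K$. The edges crossed by $\ga$ belong to $F$, and the claim follows.
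\end{proof}

\begin{lemma}{\bf(Two-sided geodesics)}\label{L:geodesic}
There is an integer $r$ such that, for each $v\in V_0$, some sequence $(v_i)_{i\in\mathbb Z}$ in $V_0$ satisfies $v_0\in B_r(v)$ and $d_{G_0}(v_i,v_j)=|i-j|$ for all $i,j$.
\end{lemma}

\begin{proof}
Being infinite, connected and locally finite, $G_0$ contains a geodesic of length $2n$ for every $n$. By quasi-transitivity, after applying automorphisms we may assume that infinitely many of these have the same midpoint $o$. By local finiteness, a subsequence converges to a two-sided geodesic through $o$. The distance from a vertex to the orbit of $o$ is invariant under automorphisms, so it takes finitely many values. Let $r$ be the largest of them.
\end{proof}

\end{document}
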